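\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\def\k{\Bbbk}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\ext{\Lambda}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\crs}{cr}

\begin{document}

\title{The exact range of odd Khovanov homology for signed arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which signed matroids have an odd Khovanov homology. To a signed
arrangement over a commutative ring whose maximal minors are reciprocal to those
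of a second arrangement, we attach an explicit chain complex, and we prove that
its homotopy type is Reidemeister invariant. This covers all arrangements over
$\F_2$, $\F_3$ and $\F_4$, and all sixth-root-of-unity arrangements over the
Eisenstein integers. Conversely, we show that reciprocity is necessary, whatever
edge maps are used, provided they look like those of odd Khovanov homology on
squares. Thus a theory exists over some field exactly for ternary and quaternary
matroids. In particular, the construction of Dancso and Licata, stated for all
arrangements in characteristic zero, needs an additional hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\k$ be a field. A \emph{signed arrangement} is a finite family of vectors
$\nu_e$, $e\in E$, in a $\k$-vector space, together with a partition
$E=E_+\sqcup E_-$. A link diagram gives such an arrangement through its Tait
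graph, and both the Reidemeister moves and the Jones polynomial extend from
diagrams to arrangements. Dancso and Licata \cite{DL} proposed a corresponding
extension of the odd Khovanov homology of Ozsv\'ath, Rasmussen and Szab\'o
\cite{ORS}. Their main theorem \cite[Theorem 3.10]{DL} asserts Reidemeister
invariance for all signed arrangements over a field of characteristic zero. They
obtain integer coefficients for graphical arrangements, and suggest that many of
their constructions should extend to matroids. The statement one would like is
that odd Khovanov homology exists for every signed matroid, over every ring.

In this paper we disprove that statement, and find, for each coefficient field,
exactly the matroids for which it holds.

The first part of the paper is a construction. Call an arrangement over a
commutative ring \emph{reciprocal} if it comes with a second arrangement whose
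maximal minors are the inverses of its own, zeros being kept as zeros. For every
signed reciprocal arrangement we define a bigraded complex which categorifies the
Jones polynomial, and we prove that its homotopy type is invariant under the
Reidemeister moves (Theorem \ref{thm:inv}). The differential is given by a closed
formula, and no scalars or signs have to be chosen. Every arrangement over $\F_2$,
$\F_3$ or $\F_4$ is reciprocal, as is every sixth-root-of-unity arrangement over
$\Z[\zeta]$, where $\zeta=e^{\pi i/3}$. For link diagrams we recover reduced odd
Khovanov homology over $\Z$ (Proposition \ref{prop:links}).

The second part proves that this range cannot be enlarged. An \emph{odd Khovanov
cube} on a signed matroid is a cube of graded vector spaces of the expected
dimensions, whose edge maps are arbitrary except for three conditions that hold
on every square of the cube of \cite{ORS}. Theorem \ref{thm:class} says that a
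signed matroid and its extensions by Reidemeister 2 moves all carry such cubes
over $\k$ if and only if the matroid comes from a reciprocal arrangement over
$\k$. These matroids form the following class $\mathcal M(\k)$.
\begin{center}
\begin{tabular}{c|c|c}
characteristic & $X^2-X+1$ has no root in $\k$ & $X^2-X+1$ has a root in $\k$\\
\hline
$2$ & binary & quaternary\\
$3$ & --- & ternary\\
any other & regular & sixth-root-of-unity
\end{tabular}
\end{center}
In particular, a theory for \emph{all} signed arrangements over $\k$ exists if and
only if $|\k|\le4$.

This contradicts the generality claimed in \cite{DL}. The complex there depends on
\cite[Lemma 3.4]{DL}, which states that the edge maps can be rescaled to make the
cube anticommute. Its proof cancels a composite of edge maps that may be zero, and
the statement fails for four vectors in $\mathbb Q^2$ (Example \ref{ex:four}). Our
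results therefore correct the theorem of \cite{DL} as well as extending it. For
regular arrangements its conclusion survives, with our scalars. For the other
sixth-root-of-unity arrangements one must conjugate half of the chain group. For
all remaining arrangements no choice of odd edge maps works in characteristic zero.

Our chain groups, and our edge maps up to scalars, are those of \cite{DL} when the
two arrangements coincide, and the positive part of our differential is that of
their Tutte complex. Before \cite{DL}, and building on Bloom \cite{Bloom}, Nikonov
defined Khovanov homology over $\F_2$ for graph-links \cite{N1}, and odd Khovanov
homology over $\Z$ for principally unimodular bipartite graph-links \cite{N2}.
These cover the binary and regular entries of the table. The other three entries,
and the converse, appear to be new. We cancel acyclic subcomplexes in the manner of
Bar-Natan \cite{BN}, and Section \ref{sec:matroids} adapts the treatment of complex
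unimodular matrices by Choe, Oxley, Sokal and Wagner \cite[Section 8]{COSW}. For
unsigned matroids, where there are no Reidemeister moves to respect, Saito and
Yamagata \cite{SY} categorify the characteristic polynomial without any
representability assumption.

\subsection{Linear algebra of reciprocal arrangements}
Let $R$ be a nonzero commutative ring and $E$ a finite set. We refer to
\cite{Oxley} for matroid terminology.

\begin{definition}
Let $\nu_e\in V=R^k$ and $\bar\nu_e\in\bar V=R^k$ for $e\in E$. For a $k$-subset
$B\subseteq E$, let $p_B$ and $\bar p_B$ be the corresponding determinants, with
columns taken in the same order. The pair $\V=(\nu,\bar\nu)$ is a \emph{reciprocal
arrangement} if for every $B$
\[
p_B=\bar p_B=0\qquad\text{or}\qquad p_B\,\bar p_B=1,
\]
and the second case occurs at least once. We also allow a summand $R^m$ to be added
to both $V$ and $\bar V$; it plays the role of $m$ free circles in a link diagram.
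Arrangements are considered up to isomorphisms of $V$ and $\bar V$.
\end{definition}

Reducing modulo a maximal ideal shows that the sets $B$ with $p_B\ne0$ are the
bases of a matroid $M$. We write $\rk$ and $\cl$ for its rank and closure.
Reciprocity is preserved by change of rings, and by \emph{rescaling}, which replaces
$(\nu_e,\bar\nu_e)$ with $(\lambda\nu_e,\lambda^{-1}\bar\nu_e)$ for a unit $\lambda$.

\begin{example}\label{ex:basic}
A totally unimodular matrix is reciprocal over $\Z$, with $\bar\nu=\nu$. A
\emph{sixth-root-of-unity matrix}, that is, a complex matrix whose nonzero minors
are sixth roots of unity, is reciprocal over $\Z[\zeta]$, with $\bar\nu$ the complex
conjugate. In $\F_2$, $\F_3$ and $\F_4$, inversion of nonzero elements extends to a
field automorphism. Applying it to $\nu$ makes every arrangement over these fields
reciprocal.
\end{example}

Let $y_e$ be the standard basis of $R^E$. For $S\subseteq E$ put
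\[
H_S=V/\langle\nu_e:e\in S\rangle,\qquad
W_S=\Big\{\sum_{e\in S}w_ey_e:\ \sum_{e\in S}w_e\bar\nu_e=0\Big\}.
\]
Note that $H_S$ is built from $\nu$, while $W_S$ is built from $\bar\nu$.

\begin{lemma}\label{lem:lin}
The module $H_S$ is free of rank $\rank V-\rk S$, and $W_S$ is a free direct summand
of $R^E$ of rank $|S|-\rk S$. Let $t,u\notin S$ be distinct.
\begin{enumerate}
\item If $t\in\cl S$, then $\nu_t=0$ in $H_S$, and $W_{S\cup t}=W_S\oplus Rz$ for
some $z$ with $z_t=1$.
\item If $t\notin\cl S$, then $\nu_t$ is part of a basis of $H_S$, and
$W_{S\cup t}=W_S$.
\item If $t,u\notin\cl S$ and $u\in\cl(S\cup t)$, there is a unit $\alpha$ such that
$\nu_u=\alpha\nu_t$ in $H_S$ and $w_u+\alpha w_t=0$ for all $w\in W_{S\cup t\cup u}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $B$ of $M$ which contains a basis $I$ of $S$, and which contains $t$
if $t\notin\cl S$. The vectors $\nu_b$, $b\in B$, extend to a basis of $V$, and
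likewise for $\bar\nu$. By Cramer's rule, for $e\notin B$,
\[
\nu_e=\sum_b c_b\nu_b,\qquad \bar\nu_e=\sum_b c_b^{-1}\bar\nu_b,
\]
where $b$ runs over the other elements of the fundamental circuit of $e$, and the
$c_b$ are units. Thus $H_S=H_I$, and the relations for $e\in S\setminus I$ form a
basis of $W_S$. This gives everything except (3). For (3), take $e=u$ and
$\alpha=c_t$. Reducing a dependency modulo the $\bar\nu_b$, $b\in I$, gives
$w_t+\alpha^{-1}w_u=0$.
\end{proof}

\subsection{Deletion and restriction}
To \emph{delete} $e$ is to omit $\nu_e$ and $\bar\nu_e$, keeping $V$ and $\bar V$. To
\emph{restrict} along a non-loop $e$, or \emph{contract} it, is to pass to $V/R\nu_e$
and $\bar V/R\bar\nu_e$. Both operations preserve reciprocity. Indeed, each new
maximal minor (taken in the span of the vectors) is an old one up to a sign, and the
sign is the same for $\nu$ and $\bar\nu$.

The same reason shows that we may add an element \emph{parallel} to $e$, by repeating
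$\nu_e$. We may also add one \emph{in series} with $e$, by passing to $V\oplus Ru$,
replacing $\nu_e$ with $\nu_e+u$, and adding the vector $u$. Here and below, every
formula prescribed for $\nu$ is prescribed for $\bar\nu$ as well.

\section{Odd Khovanov homology for reciprocal arrangements}

\subsection{Reidemeister moves and the Jones polynomial}
Let $\V$ be a reciprocal arrangement with signs $E=E_+\sqcup E_-$, and let $n=|E|$.
Up to rescaling, the moves of \cite{DL} are generated by the following ones and
their inverses.
\begin{itemize}
\item $R1$: delete a loop. $R1^\vee$: contract a coloop.
\item $R2$: delete two elements $r,t$ of opposite signs with $\nu_r=\nu_t$.
\item $R2^\vee$: suppose $V=V_0\oplus Ru$, that $r,t$ have opposite signs, and that
$\nu_r=u$ and $\nu_t=u+x$, where $x\neq0$ and all the other vectors lie in $V_0$.
Contract $r$ and $t$.
\item $R3$: let $x_a,x_b,x_c\in V$, and suppose $\V$ contains a \emph{triangle}
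\[
\nu_a=x_b-x_c,\qquad\nu_b=x_c-x_a,\qquad\nu_c=x_a-x_b
\]
whose signs are not all equal. Replace it by the \emph{star} $\nu_{i^*}=x_i-u$ in
$V\oplus Ru$, for $i=a,b,c$, where $i^*$ has the sign opposite to that of $i$.
\end{itemize}
If $x=0$ in $R2^\vee$, contraction would lose a free circle; that case is an $R2$
move. In $R3$ the points $x_i$ need not be distinct or in general position.

All these moves preserve reciprocity, and so does the inverse of $R3$. To see this
for $R3$, take a maximal minor involving some legs of the star, subtract one of these
legs from the others, and expand along $u$. The result is, up to sign, a maximal
minor of the arrangement with the triangle, and all the nonzero ones arise in this
way. An inverse $R2$ move may introduce a new vector, and we allow it whenever the
result is reciprocal. Over $\F_2$, $\F_3$ and $\F_4$ this is no restriction.

We index the vertices of the cube by subsets $S\subseteq E$ (written $\tilde S$ in
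\cite{DL}). Edges go from $S$ to $S\cup r$ for $r\in E_+$, and from $S\cup t$ to $S$
for $t\in E_-$. Put
\[
h(S)=|S\cap E_+|+|E_-\setminus S|-n/2,\qquad c(S)=\rank H_S+\rank W_S.
\]
Along an edge, $h$ increases by one and $c$ changes by one. The edge is a \emph{merge}
if $c$ decreases, and a \emph{split} otherwise. The framed Jones polynomial is
\[
J(\V)=\sum_{S\subseteq E}(-1)^{h(S)}q^{h(S)}(q+q^{-1})^{c(S)}.
\]

\subsection{The chain complex}
Take an odd variable $\xi_r$ for each $r\in E_+$, and let $\xi_S$ be the product of
those with $r\in S$, in any order. Define
\[
T_S=R\,\xi_S\otimes\ext H_S\otimes\ext W_S,\qquad \T(\V)=\bigoplus_{S\subseteq E}T_S.
\]
Tensor products and operators obey the Koszul sign rule for the total exterior degree.
The summand of $T_S$ involving $\ext^iH_S\otimes\ext^jW_S$ has bidegree
\[
\big(h(S),\ h(S)+\rank H_S-2i-\rank W_S+2j\big).
\]

For $S\subseteq S'$, let $f$ be the algebra map induced by the projection
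$H_S\to H_{S'}$ and the inclusion $W_S\subseteq W_{S'}$. Let $\partial_t$ be contraction
with the coordinate functional $\mu_t:w\mapsto w_t$. For $r\in E_+$ and $t\in E_-$ not
in $S$, set
\[
d_r=\xi_r\,f:\ T_S\to T_{S\cup r},\qquad
g_t=(\nu_t\wedge{})+\partial_t:\ T_{S\cup t}\to T_S.
\]
To apply $g_t$, first lift the factor in $\ext H_{S\cup t}$ to $\ext H_S$. If
$t\in\cl S$, the lift is unique, the first term vanishes, and $\partial_t$ maps
$\ext W_{S\cup t}$ to $\ext W_S$. If $t\notin\cl S$, the second term vanishes, and the
first is independent of the lift because $\nu_t\wedge\nu_t=0$. The differential is
\[
d=\sum_{r\in E_+}d_r+\sum_{t\in E_-}g_t,
\]
and it has bidegree $(1,0)$.

\begin{proposition}\label{prop:d2}
We have $d^2=0$.
\end{proposition}

\begin{proof}
The maps $d_r$ anticommute because the $\xi_r$ do. The image under $f$ of a lift is a
lift of the image, so $fg_t=g_tf$. Hence $d_r$ and $g_t$ anticommute.

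Consider now the square from $S\cup t\cup u$ to $S$, with $t,u$ negative. Outside case
(3) of Lemma \ref{lem:lin}, $g_t$ is the same operator, either $\nu_t\wedge{}$ or
$\partial_t$, on both of its edges, and similarly for $g_u$. These operators
anticommute. In case (3), each path first contracts and then wedges, so
\[
g_tg_u+g_ug_t=\nu_t\,\partial_u+\nu_u\,\partial_t=\nu_t\,(\partial_u+\alpha\partial_t)=0.
\qedhere
\]
\end{proof}

The graded Euler characteristic of $\T(\V)$ is $J(\V)$, and $\T$ takes direct sums of
arrangements to tensor products. Rescaling does not change its isomorphism class:
after the substitution $y_e\mapsto\lambda y_e$, its only effect is to multiply $g_e$ by
$\lambda$, and this is undone by rescaling the $T_S$ with $e\notin S$.

We next compare our maps with the usual ones. Put $Q_S=H_S\oplus W_S^*$. The algebra
$\ext Q_S$ acts on $T_S$ by wedging and contraction, and we turn this into a right
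action by the sign rule. If $\omega_S$ generates the top exterior power of $W_S$, then
$T_S$ is freely generated by $\gamma_S=\xi_S\otimes1\otimes\omega_S$.

\begin{lemma}\label{lem:module}
Identify $T_S$ with $\ext Q_S$ by means of $\gamma_S$. Up to a unit, a merge is the
quotient by $\nu_r$ (for $r$ positive) or by $\mu_t$ (for $t$ negative). Up to a unit,
a split is the wedge product with $\mu_r$ or with $\nu_t$.
\end{lemma}

\begin{proof}
The edge maps anticommute with the left action of $V\oplus(R^E)^*$, so they commute with
the right action. It therefore suffices to evaluate them on $\gamma_S$, which is done by
Lemma \ref{lem:lin}(1) and (2).
\end{proof}

When $\bar\nu=\nu$, these are the four types of edge map in \cite{DL}. The inner product
used there identifies $H_S$ with an intersection of hyperplanes, and $W_S^*$ with $W_S$.

\subsection{Reidemeister invariance}

\begin{theorem}\label{thm:inv}
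Let $\V$ and $\V'$ be signed reciprocal arrangements over a commutative ring. If they
differ by $R2$, $R2^\vee$ or $R3$, then $\T(\V)$ and $\T(\V')$ are homotopy equivalent as
bigraded complexes. If $\V'$ is obtained by removing $e$ with $R1$ or $R1^\vee$, then
$\T(\V)$ is homotopy equivalent to a shift of $\T(\V')$. The shift is
$(\frac12,\frac32)$ for a positive loop or a negative coloop, and $(-\frac12,-\frac32)$
otherwise.
\end{theorem}

\begin{proof}
The complexes are bounded and free, so it is enough to connect them by
quasi-isomorphisms. Let $E_1$ be the set of elements involved in the move. For
$A\subseteq E_1$, let $T[A]$ be the face on which $S\cap E_1=A$, with the factor $\xi_A$
removed. Thus $\T(\V)=\bigoplus_A\xi_AT[A]$. If $A$ is independent, forgetting the
$A$-coordinates of dependencies identifies $T[A]$ with the complex of the arrangement in
which $A$ is contracted and $E_1\setminus A$ is deleted. In the moves $R2$, $R2^\vee$ and
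$R3$, the identifications below preserve $h$, the ranks of $H_S$ and $W_S$, and the
exterior degrees. They therefore preserve both gradings.

\smallskip
\emph{The moves $R1$ and $R1^\vee$.} Here $\V$ is the direct sum of $\V'$ and a one-element
arrangement. The complex of the latter is a split injection $R\to\ext R$ or a split
surjection $\ext R\to R$. It is homotopy equivalent to one copy of $R$, in the stated
bidegree.

\smallskip
\emph{The move $R2$.} Let $r$ be positive and $t$ negative. The complex has the shape
\[
T[t]\longrightarrow \xi_rT[rt]\oplus T[\emptyset]\longrightarrow\xi_rT[r].
\]
Put $z=y_t-y_r$. For $S$ disjoint from $E_1$ we have
$W_{S\cup r\cup t}=W_{S\cup r}\oplus Rz=W_{S\cup t}\oplus Rz$. Hence $g_t$ maps $zT[rt]$
isomorphically onto $T[r]$, and $\xi_r(zT[rt]\oplus T[r])$ is an acyclic subcomplex. In
the quotient, $T[\emptyset]=\T(\V')$ is a subcomplex. What is left modulo it is the cone
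of the isomorphism $f:T[t]\to T[rt]/zT[rt]$.

\smallskip
\emph{The move $R2^\vee$.} The roles of $r$ and $t$ are symmetric, so again take $r$
positive. The complex has the same shape. Now $T[\emptyset]=T_0\oplus uT_0$, where $T_0$
is the complex of the other vectors in $V_0$. Since $f:T_0\to T[r]$ is an isomorphism,
$T_0\oplus\xi_rT[r]$ is an acyclic subcomplex. In the quotient, $\xi_rT[rt]\cong\T(\V')$ is
a subcomplex. What is left modulo it is the cone of the isomorphism $g_t:T[t]\to uT_0$.

\smallskip
\emph{The move $R3$, with $a,b$ positive and $c$ negative.} We reduce both sides to the
same complex. On the triangle side, put $z=y_a+y_b+y_c$ and $T_*=T[abc]/zT[abc]$. The map
$f$ identifies each of $T[ac]$ and $T[bc]$ with $T_*$. As in $R2$, the subcomplex
$\xi_a\xi_b(zT[abc]\oplus T[ab])$ is acyclic, and we divide by it. The quotient contains
the subcomplex
\begin{equation}\label{eq:K}
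T[c]\longrightarrow(\xi_a+\xi_b)T_*\oplus T[\emptyset]\longrightarrow\xi_aT[a]\oplus\xi_bT[b].
\end{equation}
Omitting the $\xi$'s, its maps are
\[
x\mapsto(fx,\ g_cx),\qquad (y,v)\mapsto(fv-g_cy,\ fv-g_cy).
\]
The quotient by \eqref{eq:K} is the cone of the isomorphism
$(\xi_aT_*\oplus\xi_bT_*)/(\xi_a+\xi_b)T_*\to\xi_a\xi_bT_*$. So \eqref{eq:K} is equivalent
to the complex of the triangle.

On the star side, $a^*,b^*$ are negative and $c^*$ is positive. Write $U[A]$ for the faces,
and $\xi=\xi_{c^*}$. In any dependency the coefficients of the legs sum to zero. The
inclusion $V\subset V\oplus Ru$ and the substitution
\[
y_a\mapsto y_{b^*}-y_{c^*},\qquad y_b\mapsto y_{c^*}-y_{a^*},\qquad y_c\mapsto y_{a^*}-y_{b^*}
\]
therefore give identifications, compatible with $f$,
\begin{gather*}
U[a^*]=U[b^*]=U[c^*]=T[\emptyset],\qquad U[\emptyset]=T[\emptyset]\oplus uT[\emptyset],\\
U[b^*c^*]=T[a],\quad U[a^*c^*]=T[b],\quad U[a^*b^*]=T[c],\quad U[a^*b^*c^*]=T_*.
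\end{gather*}
On the edges leaving $U[a^*b^*]$ and $U[a^*b^*c^*]$ we have $g_{a^*}=g_c$ and
$g_{b^*}=-g_c$. For the wedge terms this follows from $\nu_{a^*}-\nu_{b^*}=\nu_c$, and for
the contraction terms it follows from the substitution.

Divide by the acyclic subcomplex $T[\emptyset]\oplus\xi U[c^*]$, where
$T[\emptyset]\subset U[\emptyset]$. In the quotient, the two maps $U[a^*]\to uT[\emptyset]$
and $U[b^*]\to uT[\emptyset]$ are the same isomorphism, namely multiplication by $-u$. So
we may discard $uT[\emptyset]$ and replace $U[a^*]\oplus U[b^*]$ by the pairs $(-v,v)$.
This gives a subcomplex with acyclic quotient, of the form
\[
T[c]\longrightarrow\xi T_*\oplus T[\emptyset]\longrightarrow\xi T[a]\oplus\xi T[b].
\]
Its maps are $x\mapsto(fx,\ g_cx)$ and $(y,v)\mapsto(fv-g_cy,\ -fv+g_cy)$. Multiplying
$T[b]$ by $-1$ turns it into \eqref{eq:K}.

\smallskip
\emph{The move $R3$, with $a,b$ negative and $c$ positive.} This follows from the moves
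already treated. Regard the vectors involved as edges joining the points $x_a,x_b,x_c,u$,
and start from the star, whose legs have signs $(+,+,-)$. Use $R2$ to add two edges
$b^+,b^-$ of opposite signs between $x_a$ and $x_c$. The result is reciprocal, by the
expansion of minors used for $R3$ above.

The edges $a^*,b^+,c^*$ form a triangle with signs $(+,+,-)$. Replace it by a star with a
new center $u'$. Its legs to $x_c$ and $u$ are negative, and its leg to $x_a$ is positive.
The only edges at $u$ are now $b^*$ and a negative leg. Contracting them by $R2^\vee$
identifies $u'$ with $x_b$, and leaves the required triangle.
\end{proof}

\begin{corollary}
The homology of $\T(\V)$ is a Reidemeister invariant categorification of the Jones
polynomial for all signed arrangements over $\F_2$, $\F_3$ and $\F_4$. The same holds over
$\Z[\zeta]$ for signed sixth-root-of-unity arrangements. Over $\F_2$ and $\F_3$, the
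homology of a spanning arrangement depends only on its signed matroid.
\end{corollary}

\begin{proof}
Combine Theorem \ref{thm:inv} with Example \ref{ex:basic}. The last statement holds because
a binary or ternary representation of a matroid is unique up to change of basis and
rescaling \cite{BL}.
\end{proof}

\subsection{Planar link projections}
Let $D$ be a connected, checkerboard-shaded link diagram on $S^2$. Orient the edges of its
Tait graph. Call an edge positive if the $1$-smoothing of its crossing joins the shaded
regions. The incidence vectors, in the group $V$ of vertex combinations with coefficient sum
zero, form a signed reciprocal arrangement $\V(D)$ over $\Z$, with $\bar\nu=\nu$.

\begin{proposition}\label{prop:links}
Up to a grading shift, $\T(\V(D))$ is the reduced odd Khovanov complex of $D$, for an edge
assignment of type X or of type Y.
\end{proposition}

\begin{proof}
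The circles of the smoothing $S$ cut the sphere into regions. The adjacency graph of these
regions is a tree, whose edges are the circles. Send each circle to the pair consisting of
its shaded and its unshaded neighbor. This identifies the sum-zero combinations of circles
with the direct sum of the sum-zero combinations of shaded regions and those of unshaded
regions. The first summand is $H_S$ and, by planar duality, the second is $W_S^*$.

The difference of two circles which meet at the crossing $e$ becomes $\pm\nu_e$ or
$\pm\mu_e$. Choose the arrows of \cite{ORS} so that splits are given by $\mu_r$ and $\nu_t$.
By Lemma \ref{lem:module}, our edge maps are those of \cite{ORS} multiplied by signs. Since
$d^2=0$, these signs have the required product around each square with nonzero composite.

The remaining squares, of types X and Y, go from $S\cup t$ to $S\cup r$, with $r$ and $t$
parallel modulo $S$. Write $W_{S\cup r\cup t}=W_S\oplus\Z z$, with $z_t=1$ and $z_r=\pm1$.
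Choose generators
\[
\gamma_{S\cup t}=\gamma_S=\xi_S\,\omega_S,\qquad \gamma_{S\cup r}=\xi_r\xi_S\,\omega_S,\qquad
\gamma_{S\cup r\cup t}=\xi_r\xi_S\,z\,\omega_S.
\]
Let $\epsilon=(-1)^{\deg\gamma_S}$ and $\eta=(-1)^{\deg\xi_S+1}$. Then
\begin{align*}
g_t\gamma_{S\cup t}&=\epsilon\,\gamma_S\cdot\nu_t,& d_r\gamma_S&=\gamma_{S\cup r},\\
d_r\gamma_{S\cup t}&=\epsilon\eta z_r\,\gamma_{S\cup r\cup t}\cdot\mu_r,&
g_t\gamma_{S\cup r\cup t}&=\eta\,\gamma_{S\cup r}.
\end{align*}
The product of the four signs is $z_r$. Such a square consists of one circle with two linked
arcs, the arc of $t$ lying on the shaded side. Apart from the arrows, this configuration is
unique up to an orientation-preserving homeomorphism of $S^2$. Reversing one arrow changes
the sign of $z_r$ and exchanges the types X and Y. Hence all squares of type X receive one
sign and all squares of type Y receive the other, as required.
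\end{proof}

The two types give isomorphic homology; see \cite{MW} for the history of this fact.

\section{The matroids which admit odd Khovanov homology}

\subsection{Odd Khovanov cubes}
Let $M$ be a signed matroid on $E$, and put $c(S)=\rk E+|S|-2\rk S$. Edges, merges and splits
are defined as before.

\begin{definition}
An \emph{odd Khovanov cube} on $M$ over a field $\k$ consists of graded vector spaces
$F(S)=\bigoplus_jF_j(S)$, with $\dim F_j(S)=\binom{c(S)}{j}$, and a linear map for each edge,
subject to three conditions.
\begin{itemize}
\item[(C1)] Every square anticommutes.
\item[(C2)] Merges are surjective of degree $0$, and splits are injective of degree $1$.
\end{itemize}
If $Z$ is the endpoint of an edge with the larger value of $c$, then the edge determines a
\emph{line} in $F_1(Z)$. This is the kernel in the case of a merge, and the image of $F_0$ in
the case of a split.
\begin{itemize}
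\item[(C3)] Two edges with lines in $F_1(Z)$ have the same line if and only if the vertex $Z'$
opposite to $Z$ in their square satisfies $c(Z')=c(Z)$.
\end{itemize}
\end{definition}

For a spanning reciprocal arrangement over $\k$, the cube $\T(\V)$ is an example, with
$F_j(S)=\ext^jQ_S$. Indeed, by Lemma \ref{lem:module} the line of $e$ at $Z$ is spanned by
$\nu_e$ if $e\notin Z$, and by $\mu_e$ if $e\in Z$. Two of these are proportional exactly when
the elements are parallel modulo $Z$, or in series in $Z$, and this is (C3).

The three conditions involve only squares. They therefore hold for any cube whose squares are
isomorphic to squares in the reduced odd Khovanov cubes of link diagrams. We assume no algebra
structure on $F(S)$.

An \emph{$R2$-extension} of $M$ is obtained by repeatedly adding two elements of opposite signs,
both parallel to, or both in series with, an existing element. A theory defined on $M$ and
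compatible with the Reidemeister moves must be defined on these extensions.

\begin{theorem}\label{thm:class}
For a signed matroid $M$ and a field $\k$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every $R2$-extension of $M$ carries an odd Khovanov cube over $\k$.
\item[(b)] $M$ is the matroid of a reciprocal arrangement over $\k$.
\item[(c)] $M$ belongs to the class $\mathcal M(\k)$ of the introduction.
\end{enumerate}
\end{theorem}

Reciprocity is preserved by parallel and series extension, so (b) implies (a). We prove the
converse in Section \ref{sec:converse}, and the equivalence of (b) and (c) in Section
\ref{sec:matroids}.

\begin{corollary}
A matroid satisfies {\rm(a)} over some field if and only if it is ternary or quaternary. All
signed arrangements over $\k$ carry odd Khovanov cubes if and only if $|\k|\le4$.
\end{corollary}

\begin{proof}
Binary matroids are quaternary. Regular and sixth-root-of-unity matroids are ternary, as one
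sees from the ring map $\Z[\zeta]\to\F_3$. This proves the first statement. If $|\k|\ge5$, then
$\k$ represents $U_{2,6}$ and all its $R2$-extensions, and $U_{2,6}$ is neither ternary nor
quaternary. If $|\k|\le4$, use Example \ref{ex:basic}.
\end{proof}

\subsection{Four lines}
For four lines in a plane, choose spanning vectors, write $[a,b]$ for their determinants, and set
\[
(a,b;c,d)=\frac{[a,c][b,d]}{[a,d][b,c]}.
\]
Recall that $(c,d;a,b)=(a,b;c,d)$ and $(a,c;b,d)=1-(a,b;c,d)$.

\begin{lemma}\label{lem:four}
Suppose a cube satisfies {\rm(C1)} and {\rm(C2)}. Consider a four-dimensional face whose varying
elements are $r,r'\in E_+$ and $t,t'\in E_-$. Suppose that $c$ takes the values $2,1,0,1,2$ when
$0,1,2,3,4$ of them are present. Let $X$ and $X'$ be the cross-ratios $(r,r';t,t')$ of their lines
at the vertices where none and all of them are present. Then $XX'=1$.
\end{lemma}

\begin{proof}
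Name the vertices by the varying elements present, and choose bases for all the one-dimensional
spaces below. For $i\in\{r,r'\}$ and $j\in\{t,t'\}$, there are four nonzero scalars
\begin{align*}
\alpha_{ij}&:F_0(itt')\to F_0(ij),&\beta_{ij}&:F_0(j)\to F_0(ij),\\
\gamma_{ij}&:F_0(ij)\to F_1(i),&\delta_{ij}&:F_0(ij)\to F_1(rr'j).
\end{align*}
For a $2\times2$ array $m$, put $\crs(m)=m_{rt}m_{r't'}/(m_{rt'}m_{r't})$. This is multiplicative,
and is unchanged by scaling rows and columns.

The square from $itt'$ to $i$ gives $\alpha_{it}\gamma_{it}=-\alpha_{it'}\gamma_{it'}$, so
$\crs(\alpha\gamma)=1$. The square from $j$ to $rr'j$ gives $\crs(\beta\delta)=1$ in the same way.

The square from $j$ to $i$ shows that $-\beta_{ij}\gamma_{ij}$ is the composite through the plane
$F_1(\emptyset)$. This composite evaluates a functional whose kernel is the line of $i$ on a vector
spanning the line of $j$. Up to scaling rows and columns it is $[i,j]$, so $\crs(\beta\gamma)=X$.

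Likewise, $-\alpha_{ij}\delta_{ij}$ is the composite through the plane $F_1(rr'tt')$. This path adds
the positive element other than $i$ and removes the negative element other than $j$. Interchanging
both rows and both columns does not affect $\crs$, so $\crs(\alpha\delta)=X'$. Therefore
\[
XX'=\crs(\alpha\beta\gamma\delta)=\crs(\alpha\gamma)\crs(\beta\delta)=1.\qedhere
\]
\end{proof}

\begin{example}\label{ex:four}
In $\mathbb Q^2$, let $\nu_r=(1,0)$ and $\nu_{r'}=(0,1)$ be positive, and let $\nu_t=(1,1)$ and
$\nu_{t'}=(1,2)$ be negative. Multiply the edge maps of \cite{DL} by arbitrary nonzero scalars. They
satisfy (C2), and their lines at $\emptyset$ are spanned by the $\nu_e$, so $X=1/2$. Their lines at
$E$ are spanned by the Gale dual vectors, which in a suitable basis are
\[
\mu_r=(-1,-1),\qquad\mu_{r'}=(-1,-2),\qquad\mu_t=(1,0),\qquad\mu_{t'}=(0,1).
\]
So $X'=1/2$ as well. Since $XX'\ne1$, no choice of scalars makes the cube anticommute. Thus
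\cite[Lemma 3.4]{DL} fails, and the complex of \cite{DL} is not defined for this arrangement.
\end{example}

Lemma \ref{lem:four} alone does not restrict $X$, since a different choice of edge maps could have
$X'=1/X$. The restriction comes from comparing several faces.

\subsection{From cubes to reciprocal arrangements}\label{sec:converse}
Assume (a), and let $k=\rk E$. For every non-loop $e$ of $M$, add $e_1^+,e_1^-$ parallel to $e$,
where superscripts denote signs. Then add $e_2^+,e_2^-$ in series with $e_1^+$, and $e_3^+,e_3^-$ in
series with $e_1^-$. In this way $e$ acquires two parallel paths of length three. Let $F$ be an odd
Khovanov cube on this extension. We use five local states at $e$:
\[
o=\{e_2^+,e_2^-,e_3^+,e_3^-\},\quad s_+=o\cup e_1^+,\quad s_-=o\cup e_1^-,\quad
o_+=s_+\setminus e_2^-,\quad o_-=s_-\setminus e_3^+.
\]
They form a path
\[
o_-\ \overset{+}{\text{---}}\ s_-\ \overset{-}{\text{---}}\ o\ \overset{+}{\text{---}}\ s_+\
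\overset{-}{\text{---}}\ o_+,
\]
where each step is labeled by the sign of the element that varies.

Let $Z$ be a vertex made of one such state for each non-loop, and let $S$ be the set of those $e$ in
state $s_\pm$. If there are $m$ non-loops, then $|Z|=|S|+4m$ and $\rk Z=\rk S+4m$, and the extension
has rank $k+4m$. Hence $c(Z)$ equals the value $c(S)$ for $M$.

\smallskip
\emph{Step 1: a representation of $M$.} Consider the face on which every state is $o$ or $s_+$, and
name its vertices by $S$. All its edges are positive. Put $V=F_1(\emptyset)$, which has dimension $k$.
For independent $I$, the composite of merges $V\to F_1(I)$ is surjective, and up to sign it does not
depend on the order of the merges. Its kernel $K_I$ has dimension $|I|$.

Suppose $J\cup e$ and $J\cup e'$ are independent, with $e\ne e'$ outside $J$. By (C3), we have
$K_{J\cup e}=K_{J\cup e'}$ if and only if $J\cup e\cup e'$ is dependent. Let $\nu_e$ span $K_{\{e\}}$,
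and put $\nu_e=0$ for loops. If $J\cup e\cup e'$ is independent, then
$K_{J\cup e\cup e'}=K_{J\cup e}+K_{J\cup e'}$. By induction, $K_I$ is spanned by the $\nu_e$ with
$e\in I$. If $J\cup e\cup e'$ is a circuit, then its vectors lie in $K_{J\cup e}$, and so are
dependent. Thus $\nu$ represents $M$.

\smallskip
\emph{Step 2: its cross-ratios.} Let $I$ be independent of size $k-2$, and let $a,b,c,d$ give four
distinct lines in $V/K_I$, with cross-ratio $X=(a,b;c,d)$. We claim that
\begin{equation}\label{eq:six}
X^2-X+1=0.
\end{equation}
Keep the elements of $I$ in state $s_+$, and all other non-loops except $a,b,c,d$ in state $o$.
Consider the four vertices at which $(a,b,c,d)$ have states
\begin{align*}
Z_0&=(o,o,o,o),& Z_1&=(s_+,s_+,s_-,s_-),\\
Z_3&=(o_+,o,o,o_-),& Z_2&=(s_+,s_-,s_+,s_-).
\end{align*}
Each of $Z_0,Z_3$ is opposite to each of $Z_1,Z_2$ in a face to which Lemma \ref{lem:four} applies.
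The signs of the varying elements in these faces are
\begin{align*}
Z_0Z_1&:(+,+,-,-),& Z_0Z_2&:(+,-,+,-),\\
Z_3Z_1&:(-,+,-,+),& Z_3Z_2&:(-,-,+,+).
\end{align*}

At each $Z_i$, each of $a,b,c,d$ has the same line in the two faces that meet there. Indeed, there
are three possibilities. The two faces may use the same edge. They may add $e_1^+$ and $e_1^-$ to the
state $o$, and then adding both closes a circuit. Or they may remove two elements from the same path,
and then the second removal lowers the rank. In the last two cases the opposite vertex has $c=2$, so
(C3) applies.

We thus have cross-ratios $X_i=(a,b;c,d)$ at $Z_i$, with $X_0=X$. Lemma \ref{lem:four} gives
\[
X_0X_1=1,\quad(1-X_0)(1-X_2)=1,\quad(1-X_3)(1-X_1)=1,\quad X_3X_2=1.
\]
The first and third equations give $X_3=1/(1-X)$. The second and fourth give $X_3=(X-1)/X$. Comparing
the two proves \eqref{eq:six}.

\smallskip
\emph{Step 3: the second arrangement.} Let $p_B$ be the maximal minors of $\nu$. Put
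$\bar p_B=p_B^{-1}$ if $p_B\neq0$, and $\bar p_B=0$ otherwise. The three-term Pl\"ucker relations for
$p$ have the form $P_1-P_2+P_3=0$, where
\[
P_1=p_{Iab}\,p_{Icd},\qquad P_2=p_{Iac}\,p_{Ibd},\qquad P_3=p_{Iad}\,p_{Ibc}.
\]
If some $P_i$ is zero, then $\bar p$ clearly satisfies the same relation. Otherwise $X=P_2/P_3$
satisfies \eqref{eq:six}, and
\[
\frac1{P_1}-\frac1{P_2}+\frac1{P_3}=\frac{X^2-X+1}{X(X-1)P_3}=0.
\]

It is standard that a function with matroid support which satisfies the three-term relations comes from
a matrix. We include the argument. Write $\nu$ as a matrix $[1\,|\,D]$ with respect to a basis $B_0$.
Let $\bar D$ be obtained from $D$ by inverting its nonzero entries. We show that the maximal minors of
$[1\,|\,\bar D]$ are the $\bar p_B$, by induction on $\ell=|B\setminus B_0|$. This is clear for
$\ell\le1$.

For $\ell\ge2$, suppose first that some basis $B_1$ is obtained from $B$ by exchanging two elements of
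$B\setminus B_0$ for two elements of $B_0$. The three-term relation containing the product of the minors
at $B$ and $B_1$ then determines both functions at $B$ from their values for smaller $\ell$. If there is
no such $B_1$, then $B$ is not a basis, by the exchange axiom. In that case the minor of $[1\,|\,\bar D]$
at $B$ is, up to sign, an $\ell\times\ell$ determinant whose minors of size $\ell-2$ vanish by induction.
So both functions vanish at $B$.

Thus $([1\,|\,D],[1\,|\,\bar D])$ is a reciprocal arrangement, and (a) implies (b). \qed

\subsection{The matroids of reciprocal arrangements}\label{sec:matroids}
Example \ref{ex:basic} and change of rings show that (c) implies (b).

Conversely, write a reciprocal arrangement over $\k$ as $([1\,|\,D],[1\,|\,\bar D])$. Corresponding minors
of $D$ and $\bar D$, of any size, are both zero or mutually inverse. Suppose a minor of $D$ has exactly two
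nonzero terms in its expansion, say $v-v'$. The corresponding minor of $\bar D$ is $v^{-1}-v'^{-1}$. Hence
\begin{equation}\label{eq:two}
X=v'/v\quad\text{satisfies}\quad X=1\quad\text{or}\quad X^2-X+1=0.
\end{equation}
Let $\Gamma\subseteq\k^\times$ be the group generated by $-1$ and the roots of $X^2-X+1$ in $\k$.

View the nonzero entries of $D$ as the edges of a bipartite graph. Scale the rows and columns so that the
entries on a spanning forest are $1$, and scale $\bar D$ inversely. Now add the other edges one at a time,
always choosing one whose ends are closest in the graph built so far. The new edge and a shortest path
between its ends form a cycle which has no chord in the whole graph. The minor supported on this cycle has
two nonzero terms. By \eqref{eq:two} and induction, every nonzero entry of $D$ lies in $\Gamma$.

In characteristic $2$ or $3$, the set $\Gamma\cup\{0\}$ is the field $\F_2$, $\F_4$ or $\F_3$ named in the
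table, and we are done.

In any other characteristic, $\Gamma$ is cyclic of order $2$ or $6$. Embed it in $\mathbb C^\times$ and lift
$D$ to a complex matrix. A pivot replaces each entry by a monomial in the entries, up to sign, or by
$v(1-X)$ with $v\in\Gamma$ and $X$ as in \eqref{eq:two}. If $X\ne1$, then $1-X=X^{-1}$ holds both in $\k$
and in $\mathbb C$. So pivoting keeps the entries in $\Gamma\cup\{0\}$, and it commutes with lifting.

Every basis is reached by pivots, and every nonzero minor is, up to sign, a product of pivot entries. Hence
the lift represents the same matroid, and all its nonzero minors lie in $\Gamma$. The matroid is therefore
regular if $|\Gamma|=2$, and sixth-root-of-unity if $|\Gamma|=6$. This completes the proof of Theorem
\ref{thm:class}. \qed

\begin{remark}
Step 1 uses (C3) only for pairs of merges, and in that form the condition also holds in reduced even Khovanov
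homology. So a non-representable matroid, such as the V\'amos matroid, admits no theory of either kind. Step 2
also uses (C3) for a split followed by a merge. This is a feature of the odd theory, which the even theory
shares only in characteristic $2$. We do not determine which representable matroids carry cubes without this
feature.
\end{remark}

\end{document}
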